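\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\nf}{\mathrm{nf}}

\title{Deciding Confluence and Normal Form Properties of Ground Term Rewrite Systems in Time $n^{3-\Omega(1/\log\log n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For ground term rewrite systems of size $n$, the fastest known decision procedures take time $\OO(n^3)$ for confluence (CR) and the normal form property (NFP), and $\OO(n^3\log n)$ for uniqueness of normal forms with respect to reductions (UNR). We decide all three properties deterministically in time $\OO(n^{3-c/\log\log n})$ for a constant $c>0$. The saving comes from a polynomial identity in positive characteristic, which lets one table lookup do the work of many entries of a matrix--vector product. We also show that each of the three problems is at least as hard as Dyck reachability, so a bound $\OO(n^{3-\varepsilon})$ for any of them would refute the 2NPDA hypothesis.
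\end{abstract}

\section{Introduction}

A ground term rewrite system (ground TRS) is a set of rewrite rules without variables. We study the cost of deciding whether a finite ground TRS has
\begin{itemize}
\item confluence (CR): convertible terms are joinable;
\item the normal form property (NFP): a term reduces to every normal form that it is convertible to;
\item unique normal forms with respect to reductions (UNR): no term reduces to two different normal forms.
\end{itemize}

Let $n$ be the total size of the rules. Felgenhauer~\cite{F12,F18} decides CR and NFP in time $\OO(n^3)$ and UNR in time $\OO(n^3\log n)$. We know of no later improvement. He also decides uniqueness of normal forms with respect to conversions in time $\OO(n\log n)$, and we leave that bound as it is. Our main result improves the other three.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that CR, NFP and UNR of a ground TRS of size $n$ can be decided deterministically in time $\OO(n^{3-c/\log\log n})$.
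\end{theorem}

The factor saved is $2^{\Omega(\log n/\log\log n)}$. For comparison, the three problems are at least as hard as Dyck reachability, or equivalently pushdown reachability, where the best published bound known to us is $\OO(n^3/\log n)$~\cite{R85,C08,BCM26}. Our saving also exceeds the factor $2^{\Omega(\sqrt{\log n})}$ that Larsen and Williams~\cite{LW17} obtain, with randomization, for online Boolean matrix--vector multiplication. We do not reach $\OO(n^{3-\varepsilon})$ for a fixed $\varepsilon>0$.

Section~\ref{sec:common} develops a faster form of Horn inference and uses it to compute reachability and related relations on subterms. Sections~\ref{sec:unr} and~\ref{sec:cr} reduce UNR, NFP and CR to a constant number of such computations and quadratic additional work. Hardness is proved in Section~\ref{sec:hard}, and Section~\ref{sec:rel} records the origins of the ideas we use.

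\section{Preliminaries}\label{sec:prel}

We use the usual notation for term rewriting~\cite{BN98}. We write $s\sim t$ for $s\leftrightarrow^*t$. Two terms are \emph{joinable}, $s\downarrow t$, if they have a common reduct, and \emph{meetable}, $s\uparrow t$, if both are reducts of one term. Running times refer to a deterministic RAM with words of $\OO(\log n)$ bits. The value $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise. The least model of a set of propositional Horn clauses can be found in time linear in their total size~\cite{DG84}.

Currying replaces $f(t_1,\dots,t_k)$ by $(\cdots(f\circ t_1)\circ\cdots)\circ t_k$, where $f$ becomes a constant. It takes linear time and at most doubles the size. For ground TRSs, each of CR, NFP and UNR is invariant under currying and under the addition of function symbols or variables; see~\cite[Section~3]{F18}, which builds on~\cite{K95,KKSV96}. Except in Section~\ref{sec:hard}, we therefore fix a nonempty curried ground TRS $\RR$ of size $\OO(n)$. All terms are built from the constants of $\RR$ and the binary symbol $\circ$. A term $s$ that is not a constant is \emph{compound}, and then $s_1,s_2$ denote its arguments.

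Throughout, $D$ is a set of $\OO(n)$ terms that is closed under subterms and contains both sides of every rule. Initially it is the set of subterms of $\RR$. Every constant is in $D$, so terms outside $D$ are compound. We number the members of $D$ and keep a table that tells, for $d,e\in D$, whether $d\circ e$ is in $D$ and what its number is. This takes time $\OO(n^2)$.

\begin{lemma}\label{lem:split}
The following statements hold for rewriting with each of $\RR$, $\RR^{-1}$ and $\RR\cup\RR^{-1}$.
\begin{enumerate}
\item If $s$ is compound and $s\to^*d\in D$, then there is a compound $e\in D$ with $s_1\to^*e_1$, $s_2\to^*e_2$ and $e\to^*d$.
\item If no term of a rewrite sequence $s\to^*t$ is in $D$, then $s_1\to^*t_1$ and $s_2\to^*t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step that starts outside $D$ is not a root step. This gives (2). For (1), let $e$ be the first term of the sequence that belongs to $D$.
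\end{proof}

\section{Common Elements}\label{sec:common}

The cubic cost in~\cite{F18} comes mainly from inference rules such as transitivity, whose instances range over triples of subterms. Facts are derived one after another, so these rules cannot simply be handed to a fast matrix multiplication algorithm. We first speed up the product of a preprocessed matrix with a single vector, and then build the inference procedure on top of it.

\subsection{A Lookup Identity}\label{sec:identity}

Let $k$ be a large integer and $p\le k^2$ a prime. Let $q$ be the least power of $p$ with $q\ge2k$, so $q\le2k^3$. Put
\[
m=3k,\qquad W=mq .
\]
Let $\FF$ be the smallest field of characteristic $p$ with at least $W+q$ elements. Then $|\FF|=k^{\OO(1)}$. Fix sets $C\subseteq X\subseteq\FF$ and $Y\subseteq\FF$ with
\[
|C|=q,\qquad |X|=2q+k,\qquad |Y|=W+q .
\]
There will be one table for each \emph{point} $(x,y)$ of $\Pi=X^m\times Y^m$.

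The letter $S$ ranges over the $k$-element subsets of $\{1,\dots,m\}$. We write $\bar S$ for the complement of $S$, listed in increasing order, and $1_S\in\{0,1\}^m$ for its indicator vector. The restrictions of $x$ to these sets are $x_S$ and $x_{\bar S}$. Powers of tuples are monomials in multi-index notation.

\begin{definition}\label{def:rows}
A \emph{column} is a vector $j\in\{0,1\}^{2k}$. A \emph{row} is a tuple $\alpha=(S,c,\beta,\rho)$ with
\[
c\in C^S,\qquad \beta\in\{0,\dots,q-1\}^{2k},\qquad \rho\in\{0,\dots,W-1\}^m,\qquad \sum_{i\in S}\rho_i=h .
\]
Here $h$ is a fixed most frequent value of a sum of $k$ numbers from $\{0,\dots,W-1\}$. Let $B$ be the number of rows.
\end{definition}

A matrix with these rows and columns has many more entries than there are points.

\begin{lemma}\label{lem:count}
For all sufficiently large $k$ and all primes $p\le k^2$, we have $|\Pi|\le(2/3)^k\cdot B\cdot4^k$. Both $B$ and $|\Pi|$ are $k^{\OO(k)}$.
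\end{lemma}

\begin{proof}
The sum in Definition~\ref{def:rows} takes at most $kW$ values, so $B\ge\binom{3k}{k}q^mW^m/(kW)$. The largest term of the binomial expansion of $(1+2)^{3k}$ is $\binom{3k}{k}4^k$, which is therefore at least $27^k/(3k+1)$. Moreover $q/|X|\ge2/5$ and $(W/|Y|)^m=(1+1/m)^{-m}\ge1/3$. Hence
\[
\frac{B\cdot4^k}{|\Pi|}\ \ge\ \frac{27^k\,(2/5)^{3k}}{3(3k+1)kW}\ =\ \frac{(216/125)^k}{3(3k+1)kW}.
\]
This exceeds $(3/2)^k$ for large $k$, because $W\le6k^4$ and $216/125>3/2$. The size bounds are immediate.
\end{proof}

Let $v\in\FF_p^{\,4^k}$ be indexed by the columns. Define
\[
v_S(x)=\sum_j v_j\,x_{\bar S}^{\,j},
\qquad
Z_v(x,y;\xi)=\sum_S y^{1_S}\,v_S(x)\prod_{i\in S}(x_i-\xi).
\]
The polynomial $Z_v$ has degree at most one in each $x_i$ and each $y_i$, and degree at most $k$ in $\xi$. For a point $\pi\in\Pi$, the univariate polynomial $Z_v(\pi;\cdot)$ will be the address at which we read the table of $\pi$. There are only $|\FF|^{k+1}=k^{\OO(k)}$ possible addresses. Since $q$ is a power of $p$ and $v_j\in\FF_p$,
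\begin{equation}\label{eq:frob}
v_S(x)^q=\sum_j v_j\,x_{\bar S}^{\,qj}.
\end{equation}
With a row $\alpha=(S,c,\beta,\rho)$ we associate the function $U_\alpha\colon\Pi\to\FF$ given by
\[
U_\alpha(x,y)=[x_S=c]\cdot x_{\bar S}^{\,\beta}\cdot y^\rho .
\]

\begin{lemma}\label{lem:identity}
For every row $\alpha$ there are $\xi_{\alpha,1},\dots,\xi_{\alpha,q}\in\FF$, and for every row $\alpha$ and column $j$ there is a function $\Lambda_{\alpha,j}\colon\Pi\to\FF$, such that for all rows $\alpha'$ and all $v\in\FF_p^{\,4^k}$,
\begin{equation}\label{eq:identity}
\sum_{\pi\in\Pi}\Lambda_{\alpha,j}(\pi)\,U_{\alpha'}(\pi)\prod_{l=1}^qZ_v(\pi;\xi_{\alpha,l})=[\alpha'=\alpha]\cdot v_j .
\end{equation}
All these data can be computed in time $k^{\OO(k)}$.
\end{lemma}

\begin{proof}
For a finite set $E\subseteq\FF$, an element $a\in E$ and $0\le r<|E|$, let $\kappa^E_r(a)$ be the coefficient of degree $r$ in the Lagrange basis polynomial of $a$ on $E$. If $f$ is a polynomial of degree less than $|E|$, then $\sum_{a\in E}\kappa^E_r(a)f(a)$ is its coefficient of degree $r$. Put $\lambda=\kappa^X_{|X|-1}$. This function has no zero on $X$, and
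\begin{equation}\label{eq:kill}
\sum_{a\in X}\lambda(a)f(a)=0\qquad\text{whenever }\deg f\le2q+k-2 .
\end{equation}

Let $\alpha=(S,c,\beta,\rho)$ and $A=\{c_i\mid i\in S\}$. Then $|A|\le k<|C|$. Let $\xi_{\alpha,1},\dots,\xi_{\alpha,q}$ list exactly the elements of $C\setminus A$, with repetitions, and put $g(a)=\prod_l(a-\xi_{\alpha,l})$. Thus $g$ vanishes on $C\setminus A$ and nowhere on $A$. By interpolation on $A$, there is for each $i\in S$ a polynomial $f_i$ of degree at most $k-1$ with
\begin{equation}\label{eq:select}
\lambda(a)\,f_i(a)\,g(a)=[a=c_i]\qquad\text{for all }a\in C .
\end{equation}
Indexing $\beta$ and $j$ by $\bar S$, we define
\[
\Lambda_{\alpha,j}(x,y)=
\prod_{i\in S}\lambda(x_i)f_i(x_i)\ \cdot\
\prod_{i\in\bar S}\kappa^X_{\beta_i+qj_i}(x_i)\ \cdot\
\prod_{i=1}^m\kappa^Y_{\rho_i+q[i\in S]}(y_i).
\]
The time bound is clear. We verify~\eqref{eq:identity} for $\alpha'=(S',c',\beta',\rho')$.

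Suppose first that $S'\ne S$. The two sets have the same size, so there is some $i\in S\setminus S'$. Fix all coordinates other than $x_i$. As a function of $x_i$, the factor $U_{\alpha'}$ is a polynomial of degree at most $q-1$. The product of the $q$ copies of $Z_v$ has degree at most $q$, and $f_i$ has degree at most $k-1$. So the sum over $x_i$ vanishes by~\eqref{eq:kill}.

Now suppose that $S'=S$. The product $U_{\alpha'}\prod_lZ_v$ has degree at most $W-1+q<|Y|$ in each $y_i$. The sum over $y$ therefore extracts its coefficient of $y^{\rho+q1_S}$. Expand the product, and consider the term that takes the summand of $S_l$ from the $l$-th copy of $Z_v$. It contributes only if
\[
\rho'+1_{S_1}+\dots+1_{S_q}=\rho+q1_S .
\]
Add up the coordinates in $S$. Both $\rho$ and $\rho'$ contribute $h$, so $\sum_l|S_l\cap S|=qk$. This forces $S_l=S$ for all $l$, and then $\rho'=\rho$. The extracted coefficient is thus
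\[
[\rho'=\rho]\cdot[x_S=c']\prod_{i\in S}g(x_i)\cdot x_{\bar S}^{\,\beta'}\,v_S(x)^q .
\]
By~\eqref{eq:select} and~\eqref{eq:frob}, the sum over $x_S$ turns this into
\[
[\rho'=\rho]\cdot[c'=c]\cdot\sum_{j'}v_{j'}\,x_{\bar S}^{\,\beta'+qj'} .
\]
Every exponent here is at most $2q-1<|X|$, so the sum over $x_{\bar S}$ extracts the coefficient of $x_{\bar S}^{\,\beta+qj}$. The entries of $\beta$ and $\beta'$ lie in $\{0,\dots,q-1\}$. Hence $\beta'+qj'=\beta+qj$ holds only for $\beta'=\beta$ and $j'=j$, which proves~\eqref{eq:identity}.
\end{proof}

\subsection{Matrix--Vector Products}

\begin{proposition}\label{prop:mv}
There is a constant $c_0>0$ such that a matrix $M\in\{0,1\}^{b\times b}$ can be preprocessed in time $\OO(b^3)$, after which the integer vector $Mv$ can be computed in time $\OO(b^{2-c_0/\log\log b})$ for any $v\in\{0,1\}^b$.
\end{proposition}

\begin{proof}
Assume that $b$ is large, and let $k=\lfloor\delta\log b/\log\log b\rfloor$. Then $k^k\le b^\delta$. We choose the constant $\delta>0$ so small that each of the finitely many bounds $k^{\OO(k)}$ below is at most $\sqrt b$. By Chebyshev's estimate, the product of the primes up to $k^2$ is $2^{\Omega(k^2)}$, which exceeds $b$. The entries of $Mv$ lie between $0$ and $b$, so it suffices to compute them modulo each prime $p\le k^2$. Chinese remaindering then takes time $b\cdot k^{\OO(1)}$.

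Fix $p$. Pad $M$ with zeros and cut it into tiles with $B$ rows and $4^k$ columns, and cut $v$ into matching segments. For each tile $N$ and each $\pi\in\Pi$, tabulate
\[
T_{N,\pi}(z)=\sum_{\alpha,j}N_{\alpha,j}\,\Lambda_{\alpha,j}(\pi)\prod_{l=1}^qz(\xi_{\alpha,l})
\]
for all polynomials $z\in\FF[\xi]$ of degree at most $k$. Also tabulate the arithmetic of $\FF$. This takes time $k^{\OO(k)}$ per tile, and so $\OO(b^3)$ for all tiles and primes. For a segment $w$ and a row $\alpha'$, Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:decode}
(Nw)_{\alpha'}=\sum_{\pi\in\Pi}U_{\alpha'}(\pi)\,T_{N,\pi}\bigl(Z_w(\pi;\cdot)\bigr)\qquad\text{in }\FF .
\end{equation}
Neither the addresses nor the coefficients $U_{\alpha'}(\pi)$ depend on $N$. We can therefore answer a query in three stages.
\begin{enumerate}
\item For each segment $w$ and each point $\pi$, compute $Z_w(\pi;\cdot)$ and encode it as one integer. This takes time $b\cdot k^{\OO(k)}\le b^{3/2}$.
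\item For each horizontal strip of tiles and each $\pi$, read one entry of $T_{N,\pi}$ for every tile $N$ of the strip, and add these entries. By Lemma~\ref{lem:count}, the number of lookups and additions is
\[
\lceil b/B\rceil\cdot\lceil b/4^k\rceil\cdot|\Pi|=\OO\bigl(b^2(2/3)^k\bigr).
\]
\item For each strip, apply the linear map of~\eqref{eq:decode} to its $|\Pi|$ sums. This again takes time at most $b^{3/2}$.
\end{enumerate}
Over all primes, a query takes time $\OO(k^2b^2(2/3)^k+k^2b^{3/2})=\OO(b^2(3/4)^k)$, as required.
\end{proof}

\subsection{Horn Inference with Composition}

We next allow the matrices to change.

\begin{lemma}\label{lem:dynamic}
Let $A,A'\in\{0,1\}^{n\times n}$. An \emph{update} changes one entry of $A$ or $A'$. A \emph{query} $(i,l)$ asks for all $j$ with $A_{ij}=A'_{lj}=1$. For a constant $c>0$, any sequence of $\OO(n^2)$ updates and queries with total output size $\OO(n^2)$ can be processed online in time $\OO(n^{3-c/\log\log n})$.
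\end{lemma}

\begin{proof}
Let $b=\lceil n^{1/6}\rceil$, $\gamma=c_0/\log\log b$ and $\tau=\lceil b^{1-\gamma/2}\rceil$. After padding, divide the indices into $n/b$ intervals of length $b$. For each interval $J$ of columns we store
\begin{itemize}
\item possibly outdated copies $\hat A,\hat A'$ of the columns $J$ of $A$ and $A'$;
\item for each row of either copy, a list of the fewer than $\tau$ updates that it has missed;
\item the structure of Proposition~\ref{prop:mv} for each $b\times b$ block of either copy; and
\item the counts $H^J_{il}=\sum_{j\in J}\hat A_{ij}\hat A'_{lj}$ for all $i$ and $l$.
\end{itemize}
Initialization needs $\OO(n^2/b^2)$ preprocessings and $\OO(n^3/b^2)$ matrix--vector products, so it takes time $\OO(n^2b+n^3b^{-\gamma})$.

An update is appended to the list of its row and interval. When the list reaches length $\tau$, we bring that row of the copy up to date, empty the list, and preprocess the affected block again. We also recompute the corresponding row or column of $H^J$, using $n/b$ products with the blocks of the other copy. This takes time $\OO(b^3+nb^{1-\gamma})$ and happens $\OO(n^2/\tau)$ times. The total is $\OO(n^2b^3+n^3b^{-\gamma/2})$.

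For a query $(i,l)$ and an interval $J$, we obtain the true count $\sum_{j\in J}A_{ij}A'_{lj}$ by correcting $H^J_{il}$ at the fewer than $2\tau$ positions on the two relevant lists. We scan $J$ only if this count is positive. A query thus costs $\OO(n\tau/b)=\OO(nb^{-\gamma/2})$, plus $\OO(b)$ for each reported index.

Altogether the time is $\OO(n^{5/2}+n^3b^{-\gamma/2})$, and $b^{\gamma/2}\ge n^{c_0/(12\log\log n)}$.
\end{proof}

From now on, \emph{fast} means deterministic time $\OO(n^{3-c/\log\log n})$ for some constant $c>0$. Consider Horn clauses whose atoms include $P(i,j)$ for a constant number of binary relation symbols $P$ on a set of size $\OO(n)$. A \emph{composition rule} $P\cdot Q\subseteq T$ stands for all clauses $P(i,l)\wedge Q(l,j)\Rightarrow T(i,j)$. The three symbols need not be distinct.

\begin{proposition}\label{prop:horn}
Given explicit Horn clauses of total size $\OO(n^2)$ and a constant number of composition rules, their least model can be computed fast.
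\end{proposition}

\begin{proof}
We mark an atom and put it in a queue when it is first derived. Explicit clauses are handled by counting their unprocessed premises, as in~\cite{DG84}. For each rule $P\cdot Q\subseteq T$ we do the following.
\begin{itemize}
\item When $P(i,l)$ leaves the queue, we list all $j$ such that $Q(l,j)$ is marked and $T(i,j)$ is not. Then we derive these atoms $T(i,j)$.
\item When $Q(l,j)$ leaves the queue, we list all $i$ such that $P(i,l)$ is marked and $T(i,j)$ is not. Then we derive these atoms $T(i,j)$.
\end{itemize}
Every inference is sound. If both premises of an instance get marked, its conclusion is marked at the latest when the second one has been processed. So the result is the least model.

The first listing is a query in the sense of Lemma~\ref{lem:dynamic}, on the matrices of unmarked $T$-atoms and of marked $Q$-atoms. The second is a query on the transposes of the matrices of unmarked $T$-atoms and of marked $P$-atoms. Each atom causes $\OO(1)$ updates and queries, and each reported index marks a new atom. Hence Lemma~\ref{lem:dynamic} applies.
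\end{proof}

\subsection{Relations on Subterms}

Call a relation $P$ on $D$ \emph{compatible} if it is reflexive and, for all compound $d,e\in D$, the facts $P(d_1,e_1)$ and $P(d_2,e_2)$ imply $P(d,e)$. Compatibility is expressed by $\OO(n^2)$ Horn clauses of constant size.

\begin{lemma}\label{lem:relations}
The restrictions of $\to^*$, $\sim$, $\uparrow$ and $\downarrow$ to $D$ can be computed fast.
\end{lemma}

\begin{proof}
Let $F$ be the least compatible relation with $\RR\subseteq F$ and $F\cdot F\subseteq F$. Clearly $F\subseteq{\to^*}$. Conversely, we show that $d\to^*e$ implies $F(d,e)$, by induction on the length of the reduction and then on the size of $d$. Empty reductions are covered by reflexivity. If there is a root step $\ell\to r$, apply the induction hypothesis to $d\to^*\ell$ and $r\to^*e$. Otherwise $d$ and $e$ are compound, and we apply it to $d_1\to^*e_1$ and $d_2\to^*e_2$.

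Let $P$ be the least compatible relation with $F^{-1}\cdot P\subseteq P$ and $P\cdot F\subseteq P$. Clearly $P\subseteq{\uparrow}$. Conversely, let $s\to^*d$ and $s\to^*e$ with $d,e\in D$. We show $P(d,e)$ by induction on $s$. If $s\in D$, this follows from $P(s,s)$. Otherwise Lemma~\ref{lem:split}(1) gives compound $d',e'\in D$ with $d'\to^*d$ and $e'\to^*e$, such that $s_i$ reduces to both $d'_i$ and $e'_i$ for $i=1,2$. The induction hypothesis and compatibility give $P(d',e')$, and $P(d,e)$ follows.

Proposition~\ref{prop:horn} computes first $F$ and then $P$. Finally, $\sim$ is reachability for $\RR\cup\RR^{-1}$, and $\downarrow$ is meetability for $\RR^{-1}$.
\end{proof}

\section{Deciding UNR}\label{sec:unr}

Like the procedure of~\cite{F18}, ours has two phases. The second phase there explores pairs of a subterm and an automaton state, which takes cubic time even when the relations of Lemma~\ref{lem:relations} are given. We avoid this by adding the normal forms found in the first phase to $D$.

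\subsection{Normal Forms of Subterms}

We compute a partial function $\nf$ on $D$, initially undefined. The \emph{candidate} of a constant $e$ is $e$ itself. The candidate of a compound $e\in D$ is $\nf(e_1)\circ\nf(e_2)$, and it becomes available once both values are defined. Each available candidate $t$, say that of $e$, is processed once. If $t$ is a left-hand side, we discard it. Otherwise $t$ is a normal form of every $d\in D$ with $d\to^*e$. For each such $d$ we set $\nf(d)=t$, unless $\nf(d)$ already has a different value. In that case we stop and report that UNR fails.

At most $|D|$ new terms arise. We number them in the table of Section~\ref{sec:prel}, so equality tests take constant time. Given $\to^*$ on $D$, the phase takes time $\OO(n^2)$.

\begin{lemma}\label{lem:nf}
If no failure is reported and $d\in D$ reduces to a normal form $t$, then $\nf(d)=t$.
\end{lemma}

\begin{proof}
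We use induction on $t$. If $t$ is a constant, it belongs to $D$ and is its own candidate. Otherwise Lemma~\ref{lem:split}(1) for $\RR^{-1}$ gives a compound $e\in D$ with $d\to^*e$ and $e_i\to^*t_i$. By induction $\nf(e_i)=t_i$, so $t$ is the candidate of $e$. In both cases $t$ is assigned to $d$.
\end{proof}

Assume that no failure is reported. The values of $\nf$ form a set of at most $|D|$ normal forms that is closed under subterms. We add them to $D$, put $\nf(t)=t$ for each new member $t$, and recompute the relations of Lemma~\ref{lem:relations}. The enlarged set has the following property:
\begin{equation}\label{eq:closed}
\text{if $d\in D$ reduces to a normal form $t$, then $t=\nf(d)\in D$.}
\end{equation}

\subsection{Peak Analysis}

For $d\in D$, let $N(d)$ be the set of all normal forms $t$ with $d\uparrow t$.

\begin{lemma}\label{lem:unr}
UNR holds if and only if $N(d)=\{\nf(d)\}$ whenever $\nf(d)$ is defined.
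\end{lemma}

\begin{proof}
We always have $\nf(d)\in N(d)$. If $t\in N(d)$, then some term reduces to both $t$ and $\nf(d)$, so the condition is necessary. Conversely, let $s$ be a smallest term with two different normal forms $t$ and $t'$. One of the two reductions has a root step, since otherwise an argument of $s$ would be a smaller such term. So we may assume $s\to^*d\to^*t'$ with $d\in D$. Then $t'=\nf(d)$ by~\eqref{eq:closed}, and $t\in N(d)$.
\end{proof}

The sets $N_0(d)=N(d)\cap D$ can be read off from $\uparrow$. It remains to find the set $E$ of all $d\in D$ with $N(d)\not\subseteq D$.

\begin{lemma}\label{lem:escape}
The set $E$ is the least subset of $D$ that contains $d$ whenever there is a compound $e\in D$ with $e\to^*d$ and
\begin{enumerate}
\item $t_1\circ t_2\notin D$ for some $t_1\in N_0(e_1)$ and $t_2\in N_0(e_2)$; or
\item one argument of $e$ is in the subset, and the other one is in the subset or has a nonempty set $N_0$.
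\end{enumerate}
\end{lemma}

\begin{proof}
If (1) or (2) holds for $E$, there are $t_i\in N(e_i)$ with $t_1\circ t_2\notin D$. This term is not a left-hand side, so it is a normal form. It is meetable with $e$, and hence with $d$. Thus $E$ is closed under the two rules.

Conversely, let $s\to^*d$ and $s\to^*t$, where $t\notin D$ is a normal form. We show by induction on $t$ that the rules produce $d$. By~\eqref{eq:closed}, the reduction $s\to^*t$ avoids $D$. So $s$ is compound and $s_i\to^*t_i$ by Lemma~\ref{lem:split}(2). Lemma~\ref{lem:split}(1) gives a compound $e\in D$ with $s_i\to^*e_i$ and $e\to^*d$. Hence $t_i\in N(e_i)$. If $t_1,t_2\in D$, rule (1) applies. Otherwise the induction hypothesis produces each $e_i$ with $t_i\notin D$, and rule (2) applies.
\end{proof}

\begin{example}
Take $\{\m f\circ\m a\to\m a,\ \m f\circ\m a\to\m b,\ \m a\to\m a\}$, an example from~\cite{F18}. The first phase succeeds with $\nf(\m f\circ\m a)=\m b$ and adds nothing to $D$. We have $N_0(\m f)=\{\m f\}$, $N_0(\m a)=\{\m b\}$ and $\m f\circ\m b\notin D$. So $\m f\circ\m a\in E$, and UNR fails.
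\end{example}

\begin{theorem}\label{thm:unr}
UNR of a ground TRS can be decided fast.
\end{theorem}

\begin{proof}
Apart from two uses of Lemma~\ref{lem:relations}, we need time $\OO(n^2)$. Indeed, condition (1) of Lemma~\ref{lem:escape} holds for $e$ exactly if $|N_0(e_1)|\cdot|N_0(e_2)|$ exceeds the number of compound $u\in D$ with $u_1\in N_0(e_1)$ and $u_2\in N_0(e_2)$. This is tested in time $\OO(n)$ for each $e$. Then $E$ is the least model of $\OO(n^2)$ Horn clauses of constant size. By Lemma~\ref{lem:unr}, it remains to check that $d\notin E$ and $N_0(d)=\{\nf(d)\}$ whenever $\nf(d)$ is defined.
\end{proof}

\section{Deciding NFP and Confluence}\label{sec:cr}

We use a version of the confluence conditions of~\cite{GTV04,F12,F18}. The same conditions characterize NFP when they are imposed only on the convertibility classes that contain a normal form, so one procedure serves for both properties.

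\subsection{Conditions}

A term is \emph{stable} if none of its reducts, including the term itself, is in $D$. Stable terms are compound, and their reducts are stable. By Lemma~\ref{lem:split}(1), a term with a stable argument is stable.

For compound terms, write $s\approx t$ if $s_1\sim t_1$ and $s_2\sim t_2$. This is an equivalence relation contained in $\sim$. Lemma~\ref{lem:split}(1) for $\RR\cup\RR^{-1}$ says:
\begin{equation}\label{eq:approx}
\text{if $s$ is compound and $s\sim d\in D$, then $s\approx e$ for some $e\in D$.}
\end{equation}
A \emph{class} is an equivalence class of $\sim$ on $D$. A term $d\in D$ is \emph{stabilizable} if $d\approx s$ for some stable term $s$.

\begin{definition}
A class $K$ is \emph{good} if
\begin{enumerate}
\item[(G1)] any two members of $K$ are joinable;
\item[(G2)] $d\approx d'$ for all stabilizable $d,d'\in K$; and
\item[(G3)] for every stabilizable $d\in K$ and every $u\in K$, there is an $e\in D$ with $u\to^*e\approx d$.
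\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
CR holds if and only if all classes are good. NFP holds if and only if all classes whose members are convertible to a normal form are good.
\end{lemma}

\begin{proof}
Let $\TT$ be the set of all terms in the case of CR, and the set of normal forms in the case of NFP. It is closed under subterms and reducts. In both cases the property says that $s\sim t$ and $t\in\TT$ imply $s\downarrow t$. Call a class \emph{relevant} if its members are convertible to a term in $\TT$. We must show that the property holds exactly if all relevant classes are good.

Suppose that the property holds and $K$ is relevant. Then any two terms convertible to members of $K$ are joinable. (For NFP, they reduce to the same normal form.) This gives (G1). For (G2), take stable terms $s\approx d$ and $s'\approx d'$ and a common reduct $w$. Lemma~\ref{lem:split}(2) gives $s\approx w\approx s'$. For (G3), take a stable $s\approx d$ and a common reduct $w$ of $s$ and $u$. Again $w\approx s$. Lemma~\ref{lem:split}(1) for $\RR^{-1}$ gives $e\in D$ with $u\to^*e\approx w$.

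Now suppose that all relevant classes are good, and let $s\sim t\in\TT$. Let $\mu(s)$ count the positions of $s$ whose subterm is outside $D$. We prove $s\downarrow t$ by induction on $\mu(s)+\mu(t)$. If $s$ or $t$ is neither stable nor in $D$, we replace it by a reduct in $D$, which decreases the measure. The remaining cases are as follows. Every class that occurs in them is relevant because of $t$.
\begin{enumerate}
\item If $s,t\in D$, then (G1) applies.
\item Let $s$ be stable and $t\in D$. By~\eqref{eq:approx}, $s\approx d$ for some $d\in D$, and $d$ is stabilizable. By (G3), $t\to^*e\approx s$ for some $e\in D$. We have $e_i\in\TT$ and $\mu(s_i)+\mu(e_i)<\mu(s)$. So $s_i\downarrow e_i$ for $i=1,2$, and $s\downarrow t$.
\item Let $s\in D$ and let $t$ be stable. In the same way $s\to^*e\approx t$ for some $e\in D$, and the induction hypothesis applies to $e_i\sim t_i\in\TT$.
\item Let $s$ and $t$ be stable. If a conversion between them avoids $D$, then $s\approx t$ by Lemma~\ref{lem:split}(2). Otherwise $s\approx t$ by~\eqref{eq:approx} and (G2). The induction hypothesis applies to $s_i\sim t_i\in\TT$.\qedhere
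\end{enumerate}
\end{proof}

\subsection{Computing the Conditions}

\begin{lemma}\label{lem:stab}
The stabilizable members of $D$ can be found fast.
\end{lemma}

\begin{proof}
We claim that they form the least set that contains a compound $d\in D$ whenever
\begin{enumerate}
\item $d\approx u\circ u'$ for some $u,u'\in D$ such that $u\circ u'$ is stable; or
\item an argument of $d$ is convertible to a member of the set.
\end{enumerate}
Rule (1) is sound by definition. In rule (2), that argument is convertible to a stable term, and substituting this term for it gives a stable term $s\approx d$.

Conversely, let $d\approx s$ with $s$ stable, and use induction on $s$. If some $s_i$ is stable, then $s_i\approx e$ for some $e\in D$ by~\eqref{eq:approx}. The rules produce $e$ by induction, and rule (2) applies since $d_i\sim e$. Otherwise $s_1$ and $s_2$ have reducts $u,u'\in D$. Then $u\circ u'$ is stable, and rule (1) applies.

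Let $F$ be $\to^*$ on $D$, and let $G=\{(e_1,e_2)\mid e\in D\text{ compound}\}$. By Lemma~\ref{lem:split}(1), $u\circ u'$ is stable exactly if $(u,u')\notin F\cdot G\cdot F^{-1}$. We compute this relation by Proposition~\ref{prop:horn}, and mark the pair of classes of $u$ and $u'$ for each stable $u\circ u'$. Rule (1) is then one lookup for each $d$, and rule (2) amounts to $\OO(n^2)$ Horn clauses.
\end{proof}

\begin{lemma}\label{lem:relevant}
Given $\sim$ on $D$, the classes whose members are convertible to a normal form can be found in time $\OO(n^2)$.
\end{lemma}

\begin{proof}
Call a class \emph{internal} if it contains a normal form, and \emph{external} if its members are convertible to a normal form outside $D$. A class may be both. The internal classes are found by a bottom-up pass over $D$. We claim that the external classes form the least set that contains the class of a compound $d\in D$ whenever
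\begin{enumerate}
\item $d\approx u\circ u'$ for normal forms $u,u'\in D$ with $u\circ u'\notin D$; or
\item the class of one argument of $d$ is in the set, and that of the other is in the set or internal.
\end{enumerate}
The rules are sound because a term outside $D$ whose arguments are normal forms is a normal form. Conversely, let a normal form $t\notin D$ be convertible to the members of $K$. By~\eqref{eq:approx}, $t\approx d$ for some $d\in K$. If $t_1,t_2\in D$, rule (1) applies. Otherwise rule (2) applies, by induction on $t$.

Rule (1) is evaluated by marking pairs of classes as before, and rule (2) gives $\OO(n)$ Horn clauses.
\end{proof}

\begin{theorem}\label{thm:cr}
CR and NFP of a ground TRS can be decided fast.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:relations}, \ref{lem:stab} and~\ref{lem:relevant}. Conditions (G1) and (G2) are then checked by inspecting all pairs in $D$. For a class that satisfies (G2), it suffices to check (G3) for one stabilizable $d$, and this takes one scan of $D$ for each $u$. So the good classes are found in additional time $\OO(n^2)$, and Lemma~\ref{lem:good} gives the answers.
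\end{proof}

Theorems~\ref{thm:unr} and~\ref{thm:cr} together prove Theorem~\ref{thm:main}.

\section{Hardness}\label{sec:hard}

An instance of \emph{Dyck reachability} is a directed graph with edges labelled by two kinds of opening and closing brackets, together with vertices $s$ and $t$. The question is whether some walk from $s$ to $t$ spells a well-bracketed word. The 2NPDA hypothesis~\cite{HM97} says that there is no $\varepsilon>0$ such that every language of a two-way nondeterministic pushdown automaton can be recognized in time $\OO(n^{3-\varepsilon})$. Recognition for a fixed automaton reduces to Dyck reachability on graphs with $\OO(n)$ vertices and edges; see~\cite{CMS22}.

\begin{proposition}\label{prop:hard}
Dyck reachability reduces in linear time to each of CR, NFP and the complement of UNR for ground TRSs. Hence an $\OO(n^{3-\varepsilon})$ procedure for any of these properties would refute the 2NPDA hypothesis.
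\end{proposition}

\begin{proof}
We use the vertices as constants, further constants $\m a,\m b,\m c,\m z$, and unary symbols $\m f_1,\m f_2,\m h$. An edge from $x$ to $y$ gives the rule $x\to\m f_i(y)$ if it opens a bracket of kind $i$, and $\m f_i(x)\to y$ if it closes one. Let $\RR_0$ consist of these rules. The symbols $\m f_i$ act as a stack, so the instance is positive exactly if $s\to^*_{\RR_0}t$. Every term has one leaf. A term containing $\m h$ can be written as $L[\m h(u)]$, where $u$ does not contain $\m h$.

For UNR, add $x\to x$ for every vertex $x$, and
\[
\m a\to s,\qquad \m h(\m a)\to\m b,\qquad \m h(t)\to\m c .
\]
The normal forms are the terms whose leaf is $\m b$, $\m c$ or the unused constant $\m z$. A reducible term without $\m h$ has no normal form. A reducible term $L[\m h(u)]$ has at most the normal forms $L[\m b]$ and $L[\m c]$, and it reaches $L[\m b]$ exactly if $u=\m a$. So UNR fails exactly if $s\to^*_{\RR_0}t$.

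For CR and NFP, add instead $x\to\m z$ for every vertex $x$, and
\[
\m f_1(\m z)\to\m z,\qquad \m f_2(\m z)\to\m z,\qquad \m h(\m z)\to\m h(s),\qquad \m h(t)\to\m c .
\]
All reducts of a reducible term without $\m h$ reduce to $\m z$. Each reduct of a reducible term $L[\m h(u)]$ equals $L[\m c]$ or reduces to $L[\m h(s)]$. So if $s\to^*_{\RR_0}t$, the system has CR, and hence NFP. Conversely, $\m h(t)$ reduces to $\m h(s)$ and to the normal form $\m c$, so NFP implies $\m h(s)\to^*\m h(t)\to\m c$. The leaf $\m z$ can only disappear by a step to $\m h(s)$. The part of this reduction between the last occurrence of $\m h(s)$ and the final $\m h(t)$ therefore shows $s\to^*_{\RR_0}t$.
\end{proof}

\section{Related Work}\label{sec:rel}

\subsection{Ground Rewriting}

Polynomial time procedures for confluence are due to Comon, Godoy and Nieuwenhuis~\cite{CGN01} and to Godoy, Tiwari and Verma~\cite{GTV04}. For UNR they are due to Verma~\cite{V09} and to Godoy and Jacquemard~\cite{GJ09}, and for NFP to Felgenhauer~\cite{F18}. The inductive descriptions in Lemma~\ref{lem:relations} are the rewrite closure and the meetability rules of~\cite{F18}, which build on Plaisted~\cite{P93}. Stabilizable terms correspond to the top-stabilizable sides of~\cite{CGN01,GTV04,F12}, and our first phase for UNR follows~\cite{F18}.

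\subsection{Matrix--Vector Products}

Table lookup for matrix products goes back to Arlazarov et al.~\cite{ADKF70}, and Williams~\cite{W07} used it to multiply a preprocessed matrix by a vector in time $\OO(n^2/\log^2n)$. Larsen and Williams~\cite{LW17} reach $n^2/2^{\Omega(\sqrt{\log n})}$ over the Boolean semiring, with a randomized and amortized algorithm. The buffering of updates in Lemma~\ref{lem:dynamic} is a standard device of dynamic matrix algorithms; see for instance~\cite{DI00}.

Lemma~\ref{lem:identity} borrows two ideas from fast matrix multiplication. Superimposing subproblems indexed by subsets of a fixed size comes from tensor powers of Sch\"onhage's identity~\cite{S81}, as used by Coppersmith~\cite{C82} and by Alman and Vassilevska Williams~\cite{AV26}. The variables $y$ force all factors to choose the same subset and pay for themselves with additional rows. They adapt the separation construction of~\cite{O26}, with a convexity argument in the manner of Behrend~\cite{B46} in place of a degeneration. We apply these ideas to a product of $q$ factors, which~\eqref{eq:frob} makes linear in the query and which a single table lookup evaluates.

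\section{Conclusion}

CR, NFP and UNR of ground TRSs are decidable deterministically in time $n^{3-\Omega(1/\log\log n)}$. The result is asymptotic. The tables are far too large for the procedures to compete with those of~\cite{F18} in practice.

We have not obtained a truly subcubic bound, which by Proposition~\ref{prop:hard} would refute the 2NPDA hypothesis. The factor $\log\log n$ enters in Section~\ref{sec:identity}, where a saving of $2^{\Omega(k)}$ needs tiles and tables of size $k^{\OO(k)}$. Everything after Proposition~\ref{prop:mv} loses only a constant factor in the saved exponent. A query time of $\OO(b^{2-\varepsilon})$ in that proposition would therefore make all three procedures truly subcubic.

\end{document}
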